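\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bf A Short Proof of Unbounded Temporal EF1 Factors for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider indivisible chores that arrive in a known order and are assigned
irrevocably. An allocation is temporal EF1 (TEF1) if it is envy-free up to one
chore at every round. Teh (2026) proved that no multiplicative relaxation of
TEF1 can be guaranteed for $n\ge3$ agents, even with $n+O(\log n)$ chores (nine
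for three agents) and positive normalized costs that form the same multiset for
all agents. That proof tabulates $31$ partial allocations for three agents and
then transfers the result to larger $n$. Chen (2026) gave a case analysis by
hand for three agents, but used far more chores in general. We give a short
proof of the full theorem that treats all $n\ge3$ at once. It rests on one
observation: the order in which agents receive new, much costlier chores is an
order in which they would have picked their shares of the preceding chores.
Applying this twice leaves two cases of one line each.

We also show that the number of chores in the theorem is close to optimal: if
$k!\le n$, every instance with at most $n+k$ chores has a TEF1 allocation.
\end{abstract}

\section{Introduction}

When a group shares out chores over time, its members judge the workload as it
accumulates. The usual standard for indivisible chores is \emph{envy-freeness
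up to one chore} (EF1): after setting aside one of her chores, no agent should
want to trade bundles with another~\citep{Lipton2004,Budish2011,Aziz2022}.
\emph{Temporal EF1} (TEF1) asks for this at every round, and $\alpha$-TEF1
allows each comparison to be off by a factor $\alpha\ge1$. The planner knows
the whole sequence but cannot undo an assignment.

\citet{Elkind2025} showed that two agents can always achieve TEF1 and
conjectured that this fails in general. \citet{Teh2026} and \citet{Chen2026}
confirmed the conjecture by showing that, from three agents on, no finite
$\alpha$ can be guaranteed. Teh's version is the stronger one, since it needs
only $n+O(\log n)$ chores for $n$ agents.

A small example shows what goes wrong. Suppose that three agents hold one chore
each, and two far costlier chores arrive. Whoever takes the first will set it
aside in her comparisons, so she must have envied nobody beforehand. For the
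same reason, whoever takes the second must not have envied the agent who takes
neither. The three old chores are therefore distributed exactly as if the
agents had picked them in this order, each choosing the cheapest one left.
Later assignments thus determine earlier ones.

In this paper, we turn this observation into a short proof of Teh's theorem.

\subsection{Our Results}

\paragraph{One argument for every number of agents.}
Section~\ref{sec:nonexistence} proves Theorem~3.1 of \citet{Teh2026} in full,
without using any earlier result. The instances are essentially Teh's, and our
contribution is the analysis, which is simpler in two ways. First, a single
lemma on picking orders replaces the search through partial allocations. It
shows that the end of a nine-chore block forces a picking order on the first
four chores, and we only have to run that order on two partitions. Second,
there is no three-agent base case and no transfer to more agents. One counting
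fact, that nobody owns two of her $n$ costliest chores, covers the three agents
who share the block and the other $n-3$ agents alike.

\paragraph{A constant number of extra chores is not enough.}
The construction repeats its block $O(\log n)$ times, and one might hope to
avoid the repetition. Section~\ref{sec:surplus} shows that every counterexample
has $n+\Omega(\log n/\log\log n)$ chores. The proof of the main theorem does
not depend on this result.

Table~\ref{tab:summary} compares the three proofs.

\begin{table}[t]
\caption{Proofs that no finite factor can be guaranteed for $n\ge3$ agents.
Each uses nine chores when $n=3$.}
\label{tab:summary}
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}ll>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Proof & Chores & Analysis of a block & More than three agents\\
\midrule
\citet{Teh2026} & $n+O(\log n)$ & Table of $31$ partial allocations
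 & Separate lemma and transfer\\
\citet{Chen2026} & $\Omega(n^3)$ & Case analysis of recipients
 & Transfer, one block per triple\\
Section~\ref{sec:nonexistence} & $n+O(\log n)$ & One lemma, applied twice
 & Same argument\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}

\paragraph{Temporal fair division.}
The model with a known future goes back to \citet{He2019}, who showed that EF1
for goods can be maintained with two agents but not with three.
\citet{Elkind2025} and \citet{ChoiLiTeh2026} identified classes of preferences
that admit TEF1 allocations. \citet{Teh2026} also proved hardness and
approximation results, which we do not revisit.

\paragraph{Nonexistence of fair allocations.}
We borrow much from the two earlier proofs. Both use geometric costs, the
comparison in Lemma~\ref{lem:rank}(a), and very costly chores that occupy the
surplus agents, which \citet{Chen2026} calls anchors. Our
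Table~\ref{tab:block} consists of the exponent rows $d,q,p$ of
\citet{Teh2026}, shifted by one, with the first three columns reversed and the
tie between the last two broken. The random choice of types is also Teh's, and
is the standard construction of a perfect hash
family~\citep{FredmanKomlos1984}. From \citet{Chen2026} we take the division of
nine chores into groups of four, three and two, and the plan of settling the
middle group before the first. Chen carries out these two steps by separate
comparisons of exponents. Here both follow from Lemma~\ref{lem:picking}.

\paragraph{Picking orders.}
Letting agents choose in turn is known as serial
dictatorship~\citep{AbdulkadirogluSonmez1998}. Giving the next chore to an
agent who envies nobody is the basic step of envy-graph
algorithms~\citep{Lipton2004,Bhaskar2021}. We use that step in
Section~\ref{sec:surplus}, and Lemma~\ref{lem:picking} can be read as a
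converse to it.

\section{Model and Preliminaries}
\label{sec:model}

Let $[k]=\{1,\dots,k\}$. An instance has agents $N=[n]$ and a set $C$ of $m$
chores, which arrive one per round in a fixed order. Agent $i$ has a
nonnegative additive cost function $d_i$, and costs are \emph{normalized} if
$d_i(C)=1$ for all $i$. An allocation gives each chore to one agent. We write
$A_i^t$ for the chores that agent $i$ owns at the end of round $t$. Her
\emph{residual cost} $R_i^t$ is the cost of $A_i^t$ after she removes her
costliest chore from it, and is zero if $A_i^t$ is empty.

\begin{definition}[$\alpha$-TEF1]
Let $\alpha\ge1$. An allocation is \emph{$\alpha$-TEF1} if
$R_i^t\le\alpha\,d_i(A_j^t)$ for every round $t$ and all agents $i\ne j$. It is
\emph{TEF1} if this holds with $\alpha=1$.
\end{definition}

Fix $\alpha$ and put $h=\lceil\alpha\rceil+1$. In a \emph{ranked instance},
each agent $i$ gives the chores distinct ranks $1,\dots,m$, and a chore of rank
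$r$ costs her $h^r$. We write $g\prec_i g'$ if she ranks $g'$ above $g$, that
is, if $g'$ costs her more. All agents have the positive costs
$h,h^2,\dots,h^m$ in some order. Dividing by the common total normalizes the
instance and does not change which allocations are $\alpha$-TEF1. The next
lemma is the only place in the main proof where we compute with costs.

\begin{lemma}\label{lem:rank}
At every round of an $\alpha$-TEF1 allocation of a ranked instance, the
following hold.
\begin{enumerate}
\item[(a)] If agent $i$ owns chores $g\prec_i g'$, then every agent owns a
chore that $i$ ranks above $g$.
\item[(b)] No agent owns two of her $n$ highest-ranked chores among those that
have arrived (all of them, if fewer than $n$ have arrived).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Agent $i$ herself owns $g'$. If $g$ has rank $r$ for her, her residual cost
is at least $h^r$. A bundle of chores that she ranks below $g$ costs her at
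most $h+\dots+h^{r-1}<h^r/\alpha$, so no other agent has such a bundle.

(b) By (a), at least $n$ arrived chores rank above the lower of any two chores
that she owns.
\end{proof}

\section{Unbounded Temporal EF1 Factors}
\label{sec:nonexistence}

\begin{theorem}[\citealp{Teh2026}]\label{thm:unbounded}
For $n\ge3$, put
\[
 q=1+\Bigl\lfloor\log_{9/7}\tbinom n3\Bigr\rfloor
 \qquad\text{and}\qquad m_n=n-3+9q,
\]
so that $m_3=9$ and $m_n=n+O(\log n)$. For all $\alpha\ge1$ and $m\ge m_n$,
there is an instance with $n$ agents and $m$ chores that has no $\alpha$-TEF1
allocation. Its costs are strictly positive and normalized, and they form the
same multiset for every agent.
\end{theorem}

We construct a ranked instance, which gives the stated properties of the costs
after normalization.

\subsection{The Construction}

First come $n-3$ chores called \emph{anchors}, and then $q$ \emph{blocks} of
nine chores. Each block consists of three \emph{groups}, arriving in the order
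\[
 a,b,c,e\quad\big|\quad x_1,x_2,x_3\quad\big|\quad y,z.
\]
Every agent ranks later groups above earlier groups, within and across blocks,
and ranks the anchors above all blocks. In each block, she has a \emph{type}
$1$, $2$ or $3$, which determines her ranking of that block as in
Table~\ref{tab:block}. The remaining $m-m_n$ chores arrive last and play no
role. They may be ranked arbitrarily, as may the anchors among themselves.

\begin{table}[ht]
\caption{Ranks within a block, from cheapest ($1$) to costliest ($9$). In the
middle group, type $\ell$ ranks $x_\ell$ lowest.}
\label{tab:block}
\centering
\begin{tabular}{c|cccc|ccc|cc}
\toprule
Type & $a$ & $b$ & $c$ & $e$ & $x_1$ & $x_2$ & $x_3$ & $y$ & $z$\\
\midrule
$1$ & 1 & 3 & 2 & 4 & 5 & 7 & 6 & 8 & 9\\
$2$ & 1 & 2 & 4 & 3 & 6 & 5 & 7 & 8 & 9\\
$3$ & 2 & 1 & 3 & 4 & 6 & 7 & 5 & 8 & 9\\
\bottomrule
\end{tabular}
\end{table}

We choose the types so that \emph{any three agents have three different types
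in some block}. Such a choice exists: if all types are drawn independently and
uniformly, a given triple has different types in a given block with probability
$2/9$, so some triple fails in all blocks with probability at most
$\binom n3(7/9)^q<1$.

\subsection{Picking Orders}

Suppose that the instance has an $\alpha$-TEF1 allocation. By
Lemma~\ref{lem:rank}(b), the anchors go to distinct agents. Let $T$ be the set
of the three agents who have no anchor.

For a group $G$, the \emph{share} $G_i$ is the set of chores of $G$ given to
agent $i$. Agents compare shares by their costliest chores: $X\prec_iY$ means
that $i$ ranks some chore of $Y$ above all chores of $X$. An ordering $(i,j,k)$
of $T$ is a \emph{picking order for $G$} if
\[
 G_i\prec_i G_j,\qquad G_i\prec_i G_k,\qquad G_j\prec_j G_k.
\]
In words, $i$ would pick her own share out of the three, and $j$ would then
pick her own out of the other two.

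\begin{lemma}\label{lem:picking}
\leavevmode
\begin{enumerate}
\item[(a)] The first three chores of a group (both chores, if it has only two)
go to distinct agents of $T$.
\item[(b)] Let $G,G'$ be consecutive groups of a block. If the first chore of
$G'$ goes to $i$, the second goes to $j$, and $k$ is the third agent of $T$,
then $(i,j,k)$ is a picking order for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) When the last of these chores arrives, they and the anchors are among
everybody's $n$ highest-ranked arrived chores. By Lemma~\ref{lem:rank}(b), they
all have distinct owners.

(b) Let $u$ precede $v$ in $(i,j,k)$. The share $G_u$ is nonempty by (a); let
$g$ be the chore in it that $u$ ranks highest. Consider the round in which $u$
first receives a chore of $G'$. She ranks that chore above $g$, so by
Lemma~\ref{lem:rank}(a), agent $v$ owns a chore that $u$ ranks above $g$. Now
$v$ has no anchor and nothing from $G'$ yet, and the groups before $G$ rank
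below $g$. Hence this chore lies in $G_v$, and $G_u\prec_uG_v$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Take a block in which the agents of $T$ have different types, and call them
$1,2,3$ according to their types. We read the block backward.

\emph{The middle group.} By Lemma~\ref{lem:picking}, each agent of $T$ owns one
of $x_1,x_2,x_3$, and the recipients of $y,z$ give a picking order for these
chores. The three agents have different cheapest chores in this group, so in
any order each agent $\ell$ picks $x_\ell$. Thus $x_1$ goes to agent $1$ and
$x_2$ to agent $2$. By Lemma~\ref{lem:picking}(b) again, $(1,2,3)$ is a picking
order for $\{a,b,c,e\}$.

\emph{The first group.} Before $e$ arrives, each of the $n$ agents owns one
chore among the anchors and $a,b,c$. The recipient of $e$ therefore owns two of
her $n+1$ highest-ranked arrived chores, which are the anchors and $a,b,c,e$.
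By Lemma~\ref{lem:rank}(b), she owns the lowest of these. This is $a$ if her
type is $1$ or $2$, and $b$ if her type is $3$. In particular, she belongs to
$T$, and there are two cases. Recall that
$a\prec_1c\prec_1b\prec_1e$ and $a\prec_2b\prec_2e\prec_2c$.
\begin{itemize}
\item The shares are $\{a,e\},\{b\},\{c\}$, and agent $1$ or $2$ owns
$\{a,e\}$. But $1$ picks $\{c\}$, and then $2$ picks $\{b\}$.
\item The shares are $\{a\},\{b,e\},\{c\}$, and agent $3$ owns $\{b,e\}$. But
$1$ picks $\{a\}$, and then $2$ picks $\{b,e\}$.
\end{itemize}
Both cases are contradictory, so no $\alpha$-TEF1 allocation exists.
\end{proof}

\section{Exact Fairness with Few Chores}
\label{sec:surplus}

The construction has many blocks because the allocation decides which three
agents remain without an anchor. The following result shows that no other
construction gets by with $n+O(1)$ chores, even to rule out exact TEF1.

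\begin{proposition}\label{prop:surplus}
If $k\ge1$ and $k!\le n$, every instance with $n$ agents and at most $n+k$
chores has a TEF1 allocation.
\end{proposition}

Any thresholds for which Theorem~\ref{thm:unbounded} holds must therefore
satisfy $(m_n-n)!>n$, which gives $m_n-n=\Omega(\log n/\log\log n)$.

The idea is to form bundles before choosing their owners. If many agents agree
on which bundle is cheapest, the next chore can join it, and one of them will
own it later. If many different bundles are somebody's cheapest, each remaining
chore can go to a different agent who envies nobody.
Appendix~\ref{app:surplus} gives the proof.

\section{Conclusion}

We have given a short proof that temporal EF1 for chores admits no
multiplicative guarantee with three or more agents. Costly chores reveal a
picking order for the chores before them. One group of chores forces that
order, and the group before it cannot be picked in that order.

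Two questions about the number of chores remain. The smallest counterexample
for $n$ agents has between $n+\Omega(\log n/\log\log n)$ and $n+O(\log n)$
chores; which bound is closer to the truth? And, as \citet{Teh2026} asked, are
nine chores necessary for three agents?

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu and S\"onmez(1998)]{AbdulkadirogluSonmez1998}
A.~Abdulkadiro\u{g}lu and T.~S\"onmez.
Random serial dictatorship and the core from random endowments in house
allocation problems.
\emph{Econometrica}, 66(3):689--701, 1998.

\bibitem[Aziz et~al.(2022)]{Aziz2022}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36, 2022.

\bibitem[Bhaskar et~al.(2021)]{Bhaskar2021}
U.~Bhaskar, A.~R. Sricharan, and R.~Vaish.
On approximate envy-freeness for indivisible chores and mixed resources.
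In \emph{Proceedings of APPROX/RANDOM}, 2021.

\bibitem[Budish(2011)]{Budish2011}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from
equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Chen(2026)]{Chen2026}
T.~Chen.
Temporal fair division: Simultaneous guarantees for goods and chores.
arXiv:2611.23782, 2026.

\bibitem[Choi et~al.(2026)]{ChoiLiTeh2026}
K.-W. Choi, M.~Li, and N.~Teh.
Temporal fair division of indivisible mixed manna: Tractable settings.
arXiv:2608.20033, 2026.

\bibitem[Elkind et~al.(2025)]{Elkind2025}
E.~Elkind, A.~Lam, M.~Latifian, T.~Y. Neoh, and N.~Teh.
Temporal fair division of indivisible items.
In \emph{Proceedings of AAMAS}, 2025. arXiv:2410.14593.

\bibitem[Fredman and Koml\'os(1984)]{FredmanKomlos1984}
M.~L. Fredman and J.~Koml\'os.
On the size of separating systems and families of perfect hash functions.
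\emph{SIAM Journal on Algebraic and Discrete Methods}, 5(1):61--68, 1984.

\bibitem[He et~al.(2019)]{He2019}
J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng.
Achieving a fairer future by changing the past.
In \emph{Proceedings of IJCAI}, 2019.

\bibitem[Lipton et~al.(2004)]{Lipton2004}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of EC}, 2004.

\bibitem[Teh(2026)]{Teh2026}
N.~Teh.
Closing gaps in temporal fair division for chores.
arXiv:2611.25892, 2026.

\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{sec:surplus}}
\label{app:surplus}

\begin{proof}[Proof of Proposition~\ref{prop:surplus}]
Appending chores only adds constraints, so assume that $m=n+k$.

\emph{Forming the bundles.} Put the first $n$ chores into $n$ singleton
bundles. We keep a set $S$ of agents such that $|S|\ge k\,(r-1)!$, where $r$ is
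the number of chores not yet placed. Initially $r=k$ and $S=N$.

Let each agent in $S$ name one bundle of least cost to her. If at least $r$
different bundles are named, stop. Otherwise $r\ge2$, and some bundle is named
by at least $|S|/(r-1)\ge k\,(r-2)!$ agents. Add the next chore to that bundle,
replace $S$ by the agents who named it, and repeat. The process stops at the
latest when $r=1$.

\emph{Choosing the owners.} When it stops, $|S|\ge k$, and at most $k-r$
bundles contain more than one chore. Choose $r$ of the bundles just named, and
give each to an agent of $S$ who named it. These $r$ agents are distinct, and
each of them also receives one of the last $r$ chores. Give the other bundles
with more than one chore to distinct further agents of $S$, and the remaining
bundles to the remaining agents, one each.

\emph{Checking fairness.} During the first $n$ rounds, all residual costs are
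zero. Every later chore goes to an agent who envied nobody just before it
arrived. For a chore placed during the process, this holds because the owner of
its bundle lies in the final set $S$ and so named that bundle at the time. For
each of the last $r$ chores, it holds because the recipient named her bundle
when the process stopped, and only other bundles have grown since. The
recipient's new residual cost is at most the cost of her previous bundle, so
her EF1 inequalities hold. Every other agent keeps her residual cost, and her
costs for the other bundles do not decrease. By induction on the round, the
allocation is TEF1.
\end{proof}

\end{document}
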